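\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hph}{H_{\mathrm{ph}}}
\newcommand{\negl}{O(\eps^\infty)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Transient Localization and Diffusion]{Transient Localization and Diffusion
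in the Quasi-Classical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-classical limit; Holstein polaron; Anderson localization; Quantum diffusion.}

\begin{abstract}
We consider a lattice particle in thermal equilibrium with a quantized phonon field,
when the phonon frequency $\eps$ tends to zero at fixed temperature and polaron energy.
The Hamiltonian is translation invariant and contains no randomness, but its
quasi-classical limit is the Anderson model. We assume that the latter is localized, as is
always true in one dimension, and at strong coupling or high temperature in any dimension.
We prove that the mean square displacement remains polylogarithmic in $\eps$ up to times
$\eps^{-1}$. If the phonons are damped by a Hamiltonian coupling to further modes, we prove
that it is then of order $\eps t$, from above and from below, until times $\eps^{-3}$, all up
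to powers of $|\log\eps|$. The Kubo mobility is therefore $\eps^{1+o(1)}$ at all frequency
resolutions between $\eps^3$ and $\eps$. This derives the transient localization law from a
microscopic Hamiltonian, with no weak coupling or Markov approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Replacing a highly excited quantum field by a classical one is among the most common
approximations in the theory of matter coupled to radiation or to lattice vibrations. One is
left with a Schr\"odinger operator that depends on a classical field configuration. The basic
question is which properties of this operator are shared by the microscopic system.

Correggi, Falconi and Olivieri studied this question for ground states \cite{CFO1} and for
the dynamics over bounded times \cite{CFO2}. In the ground state of a trapped system, the
field concentrates on the minimizers of an energy functional. At positive temperature it
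does not concentrate at all, and the effective operator is \emph{random}. The approximation
then makes a drastic prediction: a particle in a perfect crystal can be Anderson localized
by the thermal phonons. One expects it to move only when the phonons have had time to
change the disorder, so that its mobility should be proportional to the phonon frequency.
This mechanism goes back to \cite{Th1}. Under the name of \emph{transient localization}, it is
a standard model of charge transport in molecular crystals \cite{FMC}. It cannot be deduced
from convergence over bounded times, because in the limit it describes no transport at all.
Our aim is to prove it for the microscopic dynamics.

Let us describe the model. We fix the dimension $d\geq1$, a coupling $g>0$ and a temperature
$T=1/\beta>0$. The particle moves in $\Lambda=\{1,\dots,N\}^d$, and $N$ is sent to infinity before
$\eps\to0$. The Hamiltonian is
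\begin{equation}\label{eq:H}
H_\eps=h(q)+\Hph,\qquad h(q)=\mathcal K_0+g\sum_{x\in\Lambda}q_xn_x,
\end{equation}
where:
\begin{itemize}
\item $-\mathcal K_0$ is the nearest-neighbour adjacency matrix on $\ell^2(\Lambda)$, and
$n_x=|x\rangle\langle x|$;
\item each site carries an oscillator with coordinate $q_x$ and momentum
$p_x=-i\eps\partial_x$, where $\partial_x:=\partial/\partial q_x$;
\item each oscillator may be attached to a string with bosonic modes $Q_{xk},P_{xk}$,
$[Q_{xk},P_{xk}]=i$, as in \cite{FKM,CL}:
\[
\Hph=\frac12\sum_{x\in\Lambda}\Big(p_x^2+q_x^2+\sum_{k\geq0}
\big[P_{xk}^2+(\omega_kQ_{xk}-\lambda_kq_x)^2-\omega_k\big]\Big).
\]
\end{itemize}
The strings are specified by a length $R\geq\eps^{-4}$ and by a fixed real, even function
$\kappa\in C_c^\infty((-1,1))$ with $\hat\kappa(\omega):=\int\kappa(t)\cos\omega t\,\dd t\geq0$. We set
\[
\omega_k=\frac\pi R\Big(k+\frac12\Big),\qquad
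\lambda_k^2=\frac{\hat\kappa(\omega_k)}{\eps R},\qquad
\gamma:=\int_0^\infty\kappa(t)\,\dd t .
\]
All our estimates are uniform in $R$. Two cases are of interest.
\begin{enumerate}[(a)]
\item The \emph{Holstein polaron} \cite{Ho}: $\kappa=0$, and the strings decouple. The operators
$a_x=(q_x+ip_x)/\sqrt2$ satisfy $[a_x,a_y^\dagger]=\eps\delta_{xy}$. Up to a constant, \eqref{eq:H} is
then the linearly coupled Hamiltonian of \cite{CFO1} on a lattice, with the same scaling.
\item The \emph{damped Holstein polaron}: $\gamma>0$. The oscillators have bare frequency
$\eps$ and friction rate $\gamma\eps$.
\end{enumerate}
For fixed $\eps,R,N$, the operator $\Hph$ is quadratic, with positive discrete frequencies and
rapidly decaying couplings. Hence $e^{-\beta H_\eps}$ is trace class. Operator identities are
understood on the invariant core $\bigcap_n\mathscr D(H_\eps^n)$.

We write $\av{A}=\tr(e^{-\beta H_\eps}A)/\tr e^{-\beta H_\eps}$, $A(t)=e^{itH_\eps}Ae^{-itH_\eps}$ and
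$\dot A=i[H_\eps,A]$. With $X$ the first coordinate of the particle, we study the mean square
displacement
\begin{equation}\label{eq:M}
M_\eps(t):=\lim_{N\to\infty}\big\langle(X(t)-X)^2\big\rangle .
\end{equation}
The limit exists by Lemma~\ref{lem:volume}. Ignoring logarithms, our results are:
\begin{enumerate}[i)]
\item \textbf{Localization.} In both models, $M_\eps(t)$ is bounded for $t\leq\eps^{-1}$.
\item \textbf{Diffusion.} In the damped model, $M_\eps(t)$ is of order $\eps t$ for
$\eps^{-1}\leq t\leq\eps^{-3}$.
\item \textbf{Mobility.} In the damped model, the mobility has a plateau of height $\eps$ below the
phonon frequency.
\end{enumerate}

The vanishing of the mobility as $\eps\to0$ is missed by approximations that neglect vertex
corrections; see the numerical studies \cite{JMTV,MDT}. The rigorous derivations of transport
from a particle--phonon Hamiltonian in \cite{Er,DFP,DF,DK} concern weak coupling, where a
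kinetic equation is the leading description. Closest to our subject are \cite{Sc,FS}, which
prove that weak noise turns localization into slow diffusion; see also \cite{KS}. There the
disorder is static and imposed from outside, and the noise is a Markov process or a Lindblad
term. Here the disorder and the noise are the same quantum field, on which the particle acts
back with a force of order one.

Several ideas in the proofs have a history. Bounding transport by writing a current as a time
derivative plus a small remainder is the strategy of \cite{BH,DH}. Slowly driven localized
systems are studied in \cite{DEF}. Our central step, Lemma~\ref{lem:noise}, is a quantum
counterpart of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. It
uses incoming and outgoing fields, as in \cite{GC}, and the KMS condition takes the place of
the Markov property. For the lower bound we construct a trial flow, as in Thomson's principle,
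which is an adiabatic pump in the spirit of \cite{Th2}.

\subsection{The quasi-classical equilibrium}
Let $\mathbb P$ be the law under which the $q_x,p_x$ are independent centred Gaussian variables of
variance $T$, and let $\mathbb E$ be its expectation. We first identify the quasi-classical Wigner
measure of the Gibbs state, in the sense of \cite{CFO1,CFO2}.

\begin{proposition}[Wigner measure of the Gibbs state]\label{pro:wigner}
For fixed $\Lambda$, any operator $\mathcal B$ on $\ell^2(\Lambda)$ and any $\xi,\xi'\in\R^\Lambda$,
\[
\lim_{\eps\to0}\big\langle\mathcal B\otimes e^{i(\xi\cdot q+\xi'\cdot p)}\big\rangle
=\frac{\mathbb E\big[\tr(e^{-\beta h(q)}\mathcal B)\,e^{i(\xi\cdot q+\xi'\cdot p)}\big]}
{\mathbb E\big[\tr e^{-\beta h(q)}\big]}.
\]
\end{proposition}

The effective operator is thus the Anderson model with disorder $g\sqrt T$. Let $h_{\mathsf B}$ be
its restriction to a box $\mathsf B\subset\Z^d$, let $G_{\mathsf B}(y,z;E)$ be the kernel of
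$(h_{\mathsf B}-E)^{-1}$, and let $|\cdot|$ be the maximum norm. Our only hypothesis is that there are
$s\in(0,1)$ and $C,c>0$ such that
\begin{equation}\label{eq:L}
\mathbb E\,|G_{\mathsf B}(y,z;E)|^s\leq Ce^{-c|y-z|}\tag{L}
\end{equation}
for all boxes $\mathsf B$, all $y\in\mathsf B$, all $z$ on the inner boundary of $\mathsf B$, and almost all
$E\in\R$.

\begin{remark}[Validity of the hypothesis]
The bound \eqref{eq:L} holds in every dimension if $g^2T$ exceeds a constant depending only
on $d$ \cite{AM}. For $d=1$ it holds for \emph{all} $g,T>0$: large $|E|$ is covered by \cite{AM}, and
bounded energy intervals by \cite[Prop.~A.1]{Mi}; see also \cite[Ch.~12]{AW}. In these cases the
results below are unconditional.
\end{remark}

\subsection{Transport in the quasi-classical regime}
In the following statements, the exponent $K$ and the required smallness of $\eps$ depend only
on $d,g,T,\kappa$.

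\begin{thm}[Localization up to the phonon time]\label{thm:loc}
Assume \eqref{eq:L}. In both models, for small $\eps$ and all $t$,
\[
M_\eps(t)\leq|\log\eps|^K\,(1+\eps^2t^2).
\]
\end{thm}

\begin{thm}[Diffusion]\label{thm:diff}
Assume \eqref{eq:L} and $\gamma>0$. For small $\eps$,
\begin{align}
M_\eps(t)&\leq|\log\eps|^K\,(1+\eps t+\eps^4t^2) &&\text{for all } t\geq0,\label{eq:upper}\\
M_\eps(t)&\geq|\log\eps|^{-K}\,\eps t &&\text{for } \eps^{-1}\leq t\leq\eps^{-3}|\log\eps|^{-K}.
\label{eq:lower}
\end{align}
\end{thm}

Let $v=\dot X$, and let $\Sigma_\eps$ be the even positive measure whose Fourier transform is
$\lim_N\Re\av{v(t)v}$. The Kubo mobility, {\it i.e.}, the linear response of the velocity to a force
switched on like $e^{\eta t}$, is
\begin{equation}\label{eq:mu}
\mu_\eps(\eta)=\int\frac{\eta}{\eta^2+\nu^2}\,\frac{\tanh(\beta\nu/2)}{\nu/2}\,\dd\Sigma_\eps(\nu).
\end{equation}

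\begin{corollary}[Transient localization law]\label{cor:mu}
Assume \eqref{eq:L} and $\gamma>0$. For small $\eps$,
\[
\eps|\log\eps|^{-K}\leq\mu_\eps(\eta)\leq\eps|\log\eps|^{K}\qquad\text{for all }\eps^3\leq\eta\leq\eps .
\]
\end{corollary}

\begin{remark}[Time scales]
The potential changes by about $\eps t$ in a time $t$. A Duhamel comparison with the frozen
Anderson dynamics therefore breaks down at $t\sim\eps^{-1/2}$. Theorem~\ref{thm:loc} reaches
$\eps^{-1}$, and in the damped model this exponent is optimal by \eqref{eq:lower}.
Theorem~\ref{thm:diff} follows the particle through $\eps^{-2+o(1)}$ renewals of the disorder.
\end{remark}

\begin{remark}[What is not proved]
We do not obtain the limit $t\to\infty$, or $\eta\to0$, at fixed $\eps$, nor the correct power of the
logarithm. For the undamped model we prove only the upper bound of Theorem~\ref{thm:loc}.
\end{remark}

Section~\ref{sec:qc} contains two constructions involving only $h(q)$. In
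Section~\ref{sec:proofs} we deduce the main results from them and from three lemmas on the
quantized field, which are proved in Section~\ref{sec:field}.

\section{Quasi-Classical Transport Problems}\label{sec:qc}

Except in Proposition~\ref{pro:wigner} and in the Appendix, we fix
\[
N=\lceil\eps^{-16}\rceil,\qquad L=\lceil|\log\eps|^2\rceil,\qquad\delta=L^{-4d},\qquad\varrho=L^3/\delta .
\]
We write $a\preceq b$ if $a\leq C|\log\eps|^Cb$, and $\negl$ for a quantity bounded by $C_n\eps^n$ for
every $n$. In particular $|\Lambda|^Ce^{-cL}=\negl$. Let $\Lambda_r(x)=\{y\in\Lambda:|y-x|\leq r\}$, let
$\chi_x$ be the projection onto $\ell^2(\Lambda_\varrho(x))$, and put $A\circ B=\frac12(AB+BA)$.

\begin{definition}[Symbols]
A symbol is a family $(F_x)_{x\in\Lambda}$ of smooth functions of $q\in\R^\Lambda$, with values in the
operators on $\ell^2(\Lambda)$, such that $F_x=\chi_xF_x\chi_x$, $F_x$ depends only on the $q_y$ with
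$y\in\Lambda_\varrho(x)$, and $\sup_{x,q}\|\partial^\alpha F_x(q)\|\preceq1$ for derivatives of each fixed order.
\end{definition}

\subsection{An almost conserved position}
Removing the off-diagonal part of $X$ in an eigenbasis of $h(q)$ gives a conserved position.
It is useless for us, because it varies very rapidly with $q$ near avoided crossings. We freeze
the position on resonant clusters instead.

\begin{proposition}[Almost conserved position]\label{pro:Y}
Assume \eqref{eq:L}. There are a self-adjoint symbol $B$ and events $\mathcal E_y$, $y\in\Lambda$, with the
following properties. Each $\mathcal E_y$ depends only on $q$ in $\Lambda_\varrho(y)$, and
$\mathbb P(\mathcal E_y)=\negl$. The operator $Y(q)=X+\sum_xB_x(q)$ satisfies $\|[h(q),Y(q)]\|=\negl$,
uniformly for $q\notin\bigcup_y\mathcal E_y$.
\end{proposition}

\begin{proof}
Put $D_y(E,q)=\dist\big(E,\sigma(h_{\Lambda_L(y)}(q))\big)$ and $I=[-gL-2d-1,\,gL+2d+1]$. Let $\mathcal E_y$ be
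the event that at least one of the following holds:
\begin{enumerate}[(1)]
\item $|q_y|>L$;
\item $\int_I|G_{\Lambda_L(y)}(y,z;E)|^s\dd E>e^{-cL/2}$ for some $z\in\Lambda$ with $|z-y|=L$;
\item for some $E\in I$ there are $L$ sites $y_j\in\Lambda_{4L^2}(y)$, at mutual distances larger than
$2L$, with $D_{y_j}(E,q)\leq4\delta$.
\end{enumerate}
The first two have probability $\negl$, by the Gaussian tail and by \eqref{eq:L} with Markov's
inequality. In the third we may restrict $E$ to $\delta\Z$, if we replace $4\delta$ by $5\delta$. Wegner's
estimate \cite[Ch.~4]{AW} gives $\mathbb P(D_{y_j}(E,q)\leq5\delta)\leq C\delta L^d$, and the cubes $\Lambda_L(y_j)$
are disjoint. The probability is thus at most $CL\delta^{-1}(C\delta L^{3d})^L=\negl$.

\emph{A position for each energy.} Call a bond $(E,q)$-resonant if $D_y(E,q)\leq3\delta$ at one of its
endpoints $y$. Let $\mathcal C$ be the set of sites connected to $y$ by resonant bonds, including $y$.
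Put $\tilde\theta_y(E,q)=\min_{x\in\mathcal C}x_1-y_1$ if $\mathcal C\subset\Lambda_{4L^2}(y)$, and
$\tilde\theta_y(E,q)=0$ otherwise. With a probability density $\varphi\in C_c^\infty((-1,1))$, define
\[
\theta_y(E,q)=\int\tilde\theta_y(E,q+\delta\xi/g)\prod_{x\in\Lambda}\varphi(\xi_x)\,\dd\xi_x,\qquad
X_E=X+\sum_y\theta_y(E,q)\,n_y .
\]
The function $\theta_y$ depends only on $q$ in $\Lambda_{6L^2}(y)$. It is $\preceq1$ together with its
$q$-derivatives. All of these vanish unless $D_{y'}(E,q)\leq4\delta$ for $y'=y$ or a neighbour of $y$,
which confines $E$ to a set of measure $\preceq1$.

Let $q\notin\bigcup_y\mathcal E_y$. The shift by $\delta\xi/g$ changes each $D_y$ by at most $\delta$. Suppose
that, for a shifted configuration, the cluster of $y$ leaves $\Lambda_{4L^2}(y)$. Then $E\in I$, and for
each $j=1,\dots,L$ there is a site $y_j$ at distance $3Lj$ or $3Lj+1$ from $y$ with
$D_{y_j}(E,q)\leq4\delta$. This is (3), which is excluded. So $y_1+\tilde\theta_y$ is constant on the clusters
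of every shifted configuration. If $D_y(E,q)\leq2\delta$, all bonds at $y$ are resonant for all shifts.
Therefore
\begin{equation}\label{eq:frozen}
[\mathcal K_0,X_E](x,y)=0\qquad\text{whenever }D_y(E,q)\leq2\delta .
\end{equation}

\emph{Integration over the energy.} Let $f$ be the centred Gaussian density of standard deviation
$\delta/L$, and set $Y^0=\int X_Ef(h-E)\,\dd E$. If $h\psi=E'\psi$ and $\|\psi\|=1$, then
\[
\big([h,Y^0]\psi\big)(x)=\sum_y\int[\mathcal K_0,X_E](x,y)\,\psi(y)\,f(E'-E)\,\dd E .
\]
The region $|E-E'|>\delta$ contributes $\negl$. In the remaining region, by \eqref{eq:frozen}, only sites
with $D_y(E',q)>\delta$ contribute. For such $y$ and $|z-y|=L$, let
$a=|G_{\Lambda_L(y)}(y,z;E')|\leq\delta^{-1}$. Within distance $\delta/2$ of $E'$ the Green function has
derivative at most $4\delta^{-2}$. Its modulus is thus at least $a/2$ on an interval of length
$a\delta^2/8$. Since (2) is excluded, $a=\negl$. The eigenvalue equation on $\Lambda_L(y)$ now gives
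\[
|\psi(y)|\leq2d\sum_{|z-y|=L}|G_{\Lambda_L(y)}(y,z;E')|=\negl .
\]
As $|\Lambda|\leq\eps^{-C}$, it follows that $\|[h,Y^0]\|=\negl$. The same holds for $\Re Y^0$.

\emph{Localization.} Finally we set
\[
B_y=\Re\int\theta_y(E,q)\,n_y\,f(h_{\Lambda_\varrho(y)}-E)\,\dd E .
\]
Since $f(h-E)=\frac1{2\pi}\int e^{-(\delta u/L)^2/2}e^{iu(h-E)}\dd u$, Duhamel's formula shows that $B$ is a
symbol. The Dyson expansion in $\mathcal K_0$ gives
\[
\big\|n_y\big(e^{iuh}-e^{iuh_{\Lambda_\varrho(y)}}\big)\big\|\leq2\sum_{n>\varrho}\frac{(2d|u|)^n}{n!}=\negl
\qquad\text{for }|u|\leq L^2/\delta ,
\]
and larger $|u|$ are suppressed by the Gaussian. Hence $\|Y-\Re Y^0\|=\negl$. Since $\|h\|\preceq1$ when
(1) is excluded, the claim follows.
\end{proof}

\subsection{An adiabatic pump}
Let $e=(1,0,\dots,0)$. A particle bound in a deep well at $x$ can be carried to $x+e$, by first
digging a well at $x+e$ and then filling the one at $x$. We turn this operation into an operator
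identity. Let $\Lambda'$ be the box of sites at distance larger than $L+1$ from $\Z^d\setminus\Lambda$.

\begin{proposition}[Pump]\label{pro:pump}
There are self-adjoint symbols $\Pi$, $Z$ and $(S_{x,x+z})_x$, $|z|\leq L+1$, with the following
properties, uniformly in $q$ and $x\in\Lambda'$.
\begin{enumerate}[(i)]
\item $[h,S_{x,y}]$ and its first derivatives are $\negl$.
\item $\sum_y\big[(T\partial_y-q_y)S_{x,y}-g\,n_y\circ S_{x,y}\big]=\Pi_x-\Pi_{x+e}+i[h,Z_x]+\negl$.
\item For $x'\in\{x,x+e\}$, the matrix elements of $\Pi_{x'}$ are nonnegative. The element
$\Pi_{x'}(x',x')$ has expectation $\succeq1$ whenever the $q_y$ are independent Gaussian variables with
variances in $[T,2T]$ and means in $[-2g,2g]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=a_0\sqrt{\log L}$ with a large constant $a_0$, so that $e^{Ca^2}\preceq1$. Put
$a'=a+1+(4d^2+2d+1)/g$.

\emph{Bound states in a well.} Let $\mathsf B$ be a box, and let $\mathsf S\subset\mathsf B$ be a site or a bond.
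Suppose that
\begin{equation}\label{eq:well}
\min_{\mathsf S}q\leq-a',\qquad q\geq-a-1\ \text{ on }\mathsf B\setminus\mathsf S .
\end{equation}
The lowest eigenvalue $E_{\mathsf S}$ of $h_{\mathsf S}$ is at most $-ga'$. For a bond, the other one is at
least $E_{\mathsf S}+2$. The hopping between $\mathsf S$ and its complement has norm at most $2d$, so
\[
h_{\mathsf B}\geq(h_{\mathsf S}-1)\oplus(h_{\mathsf B\setminus\mathsf S}-4d^2)\geq(h_{\mathsf S}-1)\oplus(E_{\mathsf S}+1).
\]
Thus the ground state energy $E$ of $h_{\mathsf B}$ lies in $[E_{\mathsf S}-1,E_{\mathsf S}]$, and the rest of the
spectrum lies in $[E_{\mathsf S}+1,\infty)$. The normalized ground state $\psi\geq0$ has at least half of its
mass on $\mathsf S$.

Let $\cP=|\psi\rangle\langle\psi|$ and $\cR=(h_{\mathsf B}-E)^{-1}(1-\cP)$. By the Combes--Thomas estimate
\cite[Ch.~10]{AW}, the resolvent kernel is bounded by $Ce^{-c|y-y'|}$ at distance at least $1/2$ from
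the spectrum. Contour integration gives the same bound for $\cP$ and $\cR$. Consequently
$\psi(y)\leq Ce^{-c\dist(y,\mathsf S)}$. The $q$-derivatives of $E,\cP,\cR$ are bounded, and
\begin{equation}\label{eq:pert}
(\partial_yE)\cP=g\,\cP n_y\cP,\qquad\partial_y\cP=-g\,(\cR n_y\cP+\cP n_y\cR).
\end{equation}

\emph{The flow.} Let $\mathsf g$ be the centred Gaussian density of variance $T$. Choose smooth
$u^{\rm sh},u^{\rm dp}\geq0$ with $\int u^{\rm sh}\mathsf g=\int u^{\rm dp}\mathsf g=1$ as follows. The function
$u^{\rm sh}$ is a multiple of a standard cutoff, equal to $1$ on $[-a,a]$ and supported in
$[-a-1,a+1]$. The function $u^{\rm dp}$ is a multiple of a fixed bump translated to $[-a'-1,-a']$. Put
\[
\rho_x(q)=u^{\rm dp}(q_x)\prod_{0<|y-x|\leq L}u^{\rm sh}(q_y),\qquad\Pi_x=\rho_x\,e^{\beta E}\cP ,
\]
where $E,\cP$ refer to $\mathsf B=\Lambda_L(x)$ and $\mathsf S=\{x\}$. If $a_0$ is large, the product of the
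factors $u^{\rm sh}$ is at most $2$, and its expectation under any of the laws in (iii) is at least $1/2$.
Moreover $u^{\rm dp}$ has expectation at least $e^{-Ca^2}$, while $\cP(x,x)\geq1/2$ and $-Ca\leq E\leq0$.
This proves (iii).

Fix $x\in\Lambda'$, and order the sites of $\Lambda_L(x)\cup\Lambda_L(x+e)$ with $x+e$ first. Write
$\rho_x=\prod u_y(q_y)$ and $\rho_{x+e}=\prod u_y'(q_y)$, with factors in $\{u^{\rm sh},u^{\rm dp},1\}$. Define
\[
w_y(r)=\frac1{T\mathsf g(r)}\int_{-\infty}^r(u_y-u'_y)\,\mathsf g,\qquad
b_y=w_y(q_y)\prod_{z<y}u'_z(q_z)\prod_{z>y}u_z(q_z).
\]
Then $Tw_y'-rw_y=u_y-u_y'$, and a telescoping sum gives
\begin{equation}\label{eq:div}
\sum_y(T\partial_y-q_y)b_y=\rho_x-\rho_{x+e}.
\end{equation}
For $|r|\leq a'+1$, the function $w_y$ and its derivatives are at most $e^{Ca^2}$. For larger $|r|$ it
is zero or a multiple of the Mills ratio $\mathsf g(r)^{-1}\int_{|r|}^\infty\mathsf g$, whose derivatives are
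bounded. So $b_y$ and its derivatives are $\preceq1$.

From now on take $\mathsf B=\Lambda_L(x)\cap\Lambda_L(x+e)$ and $\mathsf S=\{x,x+e\}$. We have $b_y=0$ for
$y\in\mathsf B\setminus\mathsf S$. Every other $b_y$ contains $u^{\rm sh}$ at all sites of $\mathsf B\setminus\mathsf S$. It also
contains $u^{\rm dp}(q_x)$ if $y=x+e$, and $u^{\rm dp}(q_{x+e})$ if $y\neq x+e$. Hence \eqref{eq:well} holds on
its support, and we may define
\[
S_{x,y}=b_y\,e^{\beta E}\cP,\qquad
Z_x=ig\,e^{\beta E}\sum_yb_y\big(T\cR^2+\tfrac12\cR\big)n_y\cP+\mathrm{h.c.}
\]
These operators and their first derivatives have kernels $\preceq e^{-c|y'-x|-c|y''-x|}$ at $(y',y'')$.
Their commutators with $h$ and with $h_{\mathsf B}$ differ only by the hopping across the boundary of
$\mathsf B$, hence by $\negl$. This proves (i). By \eqref{eq:pert},
\[
T\partial_y(e^{\beta E}\cP)-g\,n_y\circ(e^{\beta E}\cP)
=-g\,e^{\beta E}\big(T\cR+\tfrac12(1-\cP)\big)n_y\cP+\mathrm{h.c.}
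\]
The factor $e^{\beta E}$ was chosen to cancel the diagonal part, which is the force exerted by the
particle on the field. By \eqref{eq:div}, the left-hand side of (ii) therefore equals
\[
(\rho_x-\rho_{x+e})\,e^{\beta E}\cP+i[h_{\mathsf B},Z_x].
\]
On the support of $\rho_x$, the vector $\psi$ is an eigenvector of $h_{\Lambda_L(x)}$ up to $\negl$. Its
energy is at most $gq_x$, and the excited spectrum of $h_{\Lambda_L(x)}$ lies in $[gq_x+1,\infty)$. Hence
$\rho_xe^{\beta E}\cP=\Pi_x+\negl$. The same holds at $x+e$, and (ii) follows. All symbols are set to
zero at the sites where they have not been defined.
\end{proof}

\section{Localization and Diffusion in the Quasi-Classical Regime}\label{sec:proofs}

We return to the quantized field. Put $\|A\|_\beta=\av{A^*A}^{1/2}$ and $\Delta(t)=\|X(t)-X\|_\beta$. By
stationarity, $\Delta$ and $M_\eps^{1/2}$ are even and subadditive. By Lemma~\ref{lem:volume} and our choice
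of $N$,
\begin{equation}\label{eq:finite}
|M_\eps(t)-\Delta(t)^2|\leq1\qquad\text{for }|t|\leq\eps^{-3}.
\end{equation}
Let $\zeta_y=\sum_k\lambda_k(\omega_kQ_{yk}-\lambda_kq_y)$ be the force exerted by the string at $y$. For any
smooth operator-valued function $F(q)$, the equations of motion are
\begin{equation}\label{eq:eom}
\dot F=i[h,F]+\eps\sum_yp_y\circ\partial_yF,\qquad\dot p_y=\eps(\zeta_y-q_y-gn_y).
\end{equation}

\subsection{Estimates on the field}
A \emph{linear field} $\Phi$ is a real linear combination of the variables $q,p,Q_k,P_k$ of one site,
with rapidly decaying coefficients. Its copy at the site $y$ is $\Phi_y$. We denote by $\av\cdot_0$ the
Gibbs state of $\Hph$, and put $\|\Phi\|_0=\av{\Phi^2}_0^{1/2}$.

\begin{lemma}\label{lem:gibbs}
We have $\sigma^2:=\|q\|_0^2\in[T,T+C\eps^2]$ and $\|p\|_0^2\in[T,T+C\eps]$. Moreover:
\begin{enumerate}[(a)]
\item for all $x,y$, the functional $f\mapsto\big\langle|x\rangle\langle y|\otimes f(q)\big\rangle$ is a positive
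superposition of product Gaussian laws, with variance $\sigma^2$ and means $m_z$ such that
$\sum_z|m_z|\leq2g$;
\item $|\av{n_x\Phi_1\cdots\Phi_m}|\leq C_m\av{n_x}\prod_j\|\Phi_j\|_0$ for linear fields $\Phi_j$ at arbitrary sites;
\item $\av{n_x}\leq C/|\Lambda|$.
\end{enumerate}
\end{lemma}

A \emph{monomial} is a family $(V_x)_{x\in\Lambda}$, where $V_x$ is a product of a bounded number of
factors $F_x(u)$ and $\Phi_{x+z}(u)$, at least one being of the first kind. Here $F$ is a symbol, $\Phi$
is a linear field, $|z|\leq\varrho$ and $|u|\leq L$. These data vary from factor to factor but do not depend
on $x$. Factors at sites outside $\Lambda$ are zero. The \emph{weight} of a product is the product of the
norms $\|\Phi\|_0$ of its linear fields.

Let $\fB$ be the class of sums or integrals of monomials whose total weight, counted with the
moduli of the coefficients, is $\preceq1$. For a family of operators $A=(A_x)$ we put
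\[
[A]^2=\sup_{|u|\leq L}\sum_x\|\chi_x(u)A_x\|_\beta^2 .
\]
If $A_x=A$ does not depend on $x$, then $[A]\preceq\|A\|_\beta$.

\begin{lemma}\label{lem:products}
If $V\in\fB$, then $|\sum_x\av{V_xA_x}|\preceq[A]$ and $\|\sum_xV_x\|_\beta\preceq1$. Furthermore, a product of
$m$ linear fields and a bounded number of symbols, at arbitrary sites and at times in
$[-t_0,t_0]$, has expectation $\preceq(1+t_0)^m$ times its weight.
\end{lemma}

In classical Langevin dynamics, a Gaussian divergence $pW-T\partial_pW$ is the sum of a forward and a
backward martingale increment. The next lemma says that this remains true for $H_\eps$, up to
$O(\eps)$. It concerns the families
\begin{equation}\label{eq:W}
W_x=F_x\qquad\text{or}\qquad W_x=p_{x+z'}\circ F_x ,
\end{equation}
with $F$ a symbol and $|z'|\leq\varrho$. For $y=x+z$ with $|z|\leq\varrho$, define $W'_x$ by
$[q_y,W_x]=i\eps W_x'$. Thus $W'=0$ in the first case and $W'=\delta_{zz'}F$ in the second.

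\begin{lemma}[Forward and backward noise]\label{lem:noise}
Let $\gamma>0$. There are classes $\fN^+,\fN^-$ of families $(J_x)$, closed under adjoints and under
linear combinations whose coefficients have total modulus $\preceq1$, with the following properties.
\begin{enumerate}[(a)]
\item The families $p_y\circ W_x-TW_x'$ and $\zeta_y\circ F_x$ belong to $\fN^++\fN^-+\eps\fB$.
\item Let $J\in\fN^\pm$ and $A_x=X(\mp t)-x_1$, with $L\leq t\leq\eps^{-3}$. Then
\[
\Big|\sum_x\av{J_xA_x}\Big|\preceq\eps[A]+\negl .
\]
\item Let $J\in\fN^\pm$ and $0\leq t\leq\eps^{-3}$. Then
$\big\|\int_0^t\sum_xJ_x(s)\,\dd s\big\|_\beta\preceq\sqrt{t/\eps}$.
\end{enumerate}
\end{lemma}

The proofs of the three lemmas are postponed to Section~\ref{sec:field}.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:loc} and of \eqref{eq:upper}]
Let $Y$ be as in Proposition~\ref{pro:Y}. Restricted to a cube $\Lambda_\varrho(y)$, each of the laws in
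Lemma~\ref{lem:gibbs}(a) has a density that is bounded in $L^2(\mathbb P)$. Indeed $\sum m_z^2\leq4g^2$ and
$\varrho^d(\sigma^2-T)^2\to0$. So $\mathcal E_y$ has probability at most $C\,\mathbb P(\mathcal E_y)^{1/2}$ in the Gibbs
state, and $\bigcup_y\mathcal E_y$ has probability $\negl$. On this union we use
$\|[h,Y]\|\preceq1+\max_x|q_x|$ and the Cauchy--Schwarz inequality. We obtain
\[
\|[h,Y]\|_\beta=\negl .
\]
By \eqref{eq:eom},
\[
\dot Y=i[h,Y]+\eps\sum_xV_x,\qquad V_x=\sum_{|z|\leq\varrho}p_{x+z}\circ\partial_{x+z}B_x ,
\]
and $V\in\fB$. Since $\|Y-X\|\preceq1$, for $0\leq t\leq\eps^{-3}$ we get
\[
\Delta(t)\preceq1+\eps\Big\|\int_0^t\sum_xV_x(s)\,\dd s\Big\|_\beta .
\]
Lemma~\ref{lem:products} gives $\Delta(t)\preceq1+\eps t$. If $\gamma>0$, then $V\in\fN^++\fN^-+\eps\fB$ by
Lemma~\ref{lem:noise}(a). Part (c) of that lemma then gives
\begin{equation}\label{eq:Delta}
\Delta(t)\preceq1+\sqrt{\eps t}+\eps^2t\preceq1+\sqrt{\eps t},\qquad0\leq t\leq\eps^{-3}.
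\end{equation}
By \eqref{eq:finite}, both claims follow for $t\leq\eps^{-3}$. They extend to larger $t$ by the
subadditivity of $M_\eps^{1/2}$.
\end{proof}

\subsection{Lower bound}
We first transfer the pump identity to the microscopic system.

\begin{proposition}[Microscopic pump]\label{pro:qpump}
Let $\gamma>0$. There are $U,V\in\fB$ and $J^\pm\in\fN^\pm$ such that, for $x\in\Lambda'$,
\begin{equation}\label{eq:qpump}
\Pi_x-\Pi_{x+e}=\eps^{-1}\dot U_x+J_x^++J_x^-+\eps V_x+r_x,\qquad\|r_x^*\|_\beta=\negl .
\end{equation}
\end{proposition}

\begin{proof}
Set $U_x=\sum_yp_y\circ S_{x,y}-\eps Z_x$. By \eqref{eq:eom},
\begin{multline*}
\eps^{-1}\dot U_x=\sum_y(\zeta_y-q_y-gn_y)\circ S_{x,y}+\sum_{y,y'}p_y\circ(p_{y'}\circ\partial_{y'}S_{x,y})\\
+\eps^{-1}\sum_yp_y\circ i[h,S_{x,y}]-i[h,Z_x]-\eps\sum_yp_y\circ\partial_yZ_x .
\end{multline*}
The third sum is self-adjoint, and it is $\negl$ in $\|\cdot\|_\beta$ by Proposition~\ref{pro:pump}(i). The
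last term is in $\eps\fB$. By Lemma~\ref{lem:noise}(a), modulo $\fN^++\fN^-+\eps\fB$, we may drop $\zeta_y$ and
replace the double sum by $T\sum_y\partial_yS_{x,y}$. By Proposition~\ref{pro:pump}(ii), what remains is
$\Pi_x-\Pi_{x+e}+\negl$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $\eps^{-1}\leq t\leq\eps^{-3}$. For $|t'|\leq t$ and $|u|\leq L$, write
$X(t')-x_1=(X(t')-X(u))+(X(u)-x_1)$. The last operator is bounded by $\varrho$ on the range of
$\chi_x(u)$. Together with \eqref{eq:Delta}, this gives
\begin{equation}\label{eq:bracket}
\big[(X(t')-x_1)_x\big]\preceq\sqrt{\eps t},\qquad|t'|\leq t .
\end{equation}
Take \eqref{eq:qpump} at time $s$ and multiply it on the right by $X(t)-x_1$. Then take the
expectation, sum over $x\in\Lambda'$, and integrate over $s\in[L,t-L]$.

On the left, summation by parts gives
\[
\sum_{x\in\Lambda'}\big\langle(\Pi_x-\Pi_{x+e})(s)\,(X(t)-x_1)\big\rangle
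=-\sum_{x\in\Lambda'+e}\av{\Pi_x}+\sum_{x\in\mathsf F}\pm\big\langle\Pi_x(s)(X(t)-x_1)\big\rangle ,
\]
where $\mathsf F$ is the symmetric difference of $\Lambda'$ and $\Lambda'+e$. Lemma~\ref{lem:gibbs}(a) and
Proposition~\ref{pro:pump}(iii) give $\av{\Pi_x}\succeq\av{n_x}$. So the first sum on the right is $\succeq1$, by
Lemma~\ref{lem:gibbs}(c). By Cauchy--Schwarz and \eqref{eq:bracket}, the second is
\[
\preceq\Big(\sum_{x\in\mathsf F}\av{\chi_x}\Big)^{1/2}\sqrt{\eps t}\preceq N^{-1/2}\sqrt{\eps t}\leq\eps .
\]
After integration in $s$, the left-hand side thus has modulus $\succeq t$.

On the right we use stationarity and \eqref{eq:bracket}.
\begin{itemize}
\item The term $\eps^{-1}\dot U$ integrates to two boundary terms. They are $\preceq\eps^{-1}\sqrt{\eps t}$ by
Lemma~\ref{lem:products}.
\item The terms $\eps V$ and $J^-$ contribute $\preceq\eps t\sqrt{\eps t}$, by Lemmas~\ref{lem:products} and
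\ref{lem:noise}(b). The term $r$ contributes $\negl$.
\item In the term $J^+$ we write $X(t)-x_1=(X-x_1)+(X(t)-X)$. The first part contributes
$\preceq\eps t\sqrt{\eps t}$ by Lemma~\ref{lem:noise}(b). The second part depends on neither $x$ nor $s$, so it
contributes $\preceq\sqrt{t/\eps}\,\Delta(t)$ by Lemma~\ref{lem:noise}(c).
\end{itemize}
Dividing by $\sqrt{t/\eps}$, we arrive at
\[
\sqrt{\eps t}\preceq1+\eps^2t+\Delta(t).
\]
If $K_1$ is large and $\eps^{-1}|\log\eps|^{K_1}\leq t\leq\eps^{-3}|\log\eps|^{-K_1}$, the first two terms on the
right can be absorbed. With \eqref{eq:finite}, this gives $M_\eps(t)\succeq\eps t$. For smaller
$t\geq\eps^{-1}$ we use $M_\eps(t)\geq n^{-2}M_\eps(nt)$ with $n=\lceil|\log\eps|^{K_1}\rceil$.
\end{proof}

\subsection{Mobility}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
We have $M_\eps(t)=2\int\nu^{-2}(1-\cos\nu t)\,\dd\Sigma_\eps(\nu)$, and hence
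\[
\mathcal D(\eta):=\int\frac{\eta\,\dd\Sigma_\eps(\nu)}{\eta^2+\nu^2}
=\frac{\eta^2}2\int_0^\infty e^{-\eta t}M_\eps(t)\,\dd t .
\]
Since $\Sigma_\eps(\R)\leq4$ and $0\leq\beta-\frac2\nu\tanh\frac{\beta\nu}2\leq C\nu^2$, we also have
$0\leq\beta\mathcal D(\eta)-\mu_\eps(\eta)\leq C\eta$. By \eqref{eq:upper},
$\mathcal D(\eta)\preceq\eta+\eps+\eps^4/\eta$, which gives the upper bound. Applying \eqref{eq:lower} for
$1\leq\eta t\leq2$ gives $\mu_\eps(\eta)\succeq\eps$ for $\eps^3|\log\eps|^{K_2}\leq\eta\leq\eps|\log\eps|^{-K_2}$, if $K_2$
is large. By \eqref{eq:mu}, $\eta\mu_\eps(\eta)$ is nondecreasing and $\mu_\eps(\eta)/\eta$ is nonincreasing. This
extends the lower bound to $\eps^3\leq\eta\leq\eps$.
\end{proof}

\section{The Phonon Field}\label{sec:field}

We omit the site index where possible. For $r\in\R$ define the linear fields
\begin{align*}
\phi[r]&=\sum_k\lambda_k\big(Q_k\sin\omega_kr-\omega_k^{-1}P_k\cos\omega_kr\big),\\
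\zeta[r]&=\sum_k\lambda_k\big((\omega_kQ_k-\lambda_kq)\cos\omega_kr+P_k\sin\omega_kr\big),
\end{align*}
so that $\zeta[0]=\zeta$. By Poisson summation,
\[
\Gamma(r):=\sum_k\lambda_k^2\cos\omega_kr=\eps^{-1}\sum_{n\in\Z}(-1)^n\kappa(r-2Rn).
\]
In particular $\Gamma(r)=\kappa(r)/\eps$ for $|r|\leq R$. A direct computation gives
\begin{equation}\label{eq:waves}
\dot\phi[r]=\zeta[r]=\partial_r\phi[r]-\Gamma(r)q,\qquad
\dot\zeta[r]=\partial_r\zeta[r]-\eps\Gamma(r)p,\qquad
\big[\phi[r],\zeta[r']\big]=i\Gamma(r-r').
\end{equation}
Let $\Phi^t=e^{it\Hph}\Phi e^{-it\Hph}$ be the free evolution of a linear field. It is a linear field
with $\|\Phi^t\|_0=\|\Phi\|_0$. Differentiating $\Phi^{t-u}(u)$ in $u$, we find
\begin{equation}\label{eq:duhamel}
\Phi_y(t)=\Phi_y^{t-s}(s)+ig\int_s^t[q,\Phi^{t-u}]\,n_y(u)\,\dd u .
\end{equation}
The commutator is a number, of modulus at most $2\|q\|_0\|\Phi\|_0$.

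\subsection{The Gibbs state}

\begin{proof}[Proof of Lemma~\ref{lem:gibbs}]
Let $\Var$ denote the variance in the classical Gibbs measure of $\Hph$. Under this measure
$q,p,P_k$ and $\omega_kQ_k-\lambda_kq$ are independent, each with variance $T$. Expanding in normal modes
and using $1\leq x\coth x\leq1+x^2/3$, we get
\[
\Var(\Phi)\leq\|\Phi\|_0^2\leq\Var(\Phi)+\tfrac{\beta^2}{12}\Var\big(i[\Hph,\Phi]\big).
\]
Now $\Var(\partial_r^j\zeta[r])=T|\Gamma^{(2j)}(0)|\leq C_j/\eps$. With \eqref{eq:eom} and \eqref{eq:waves} at $g=0$,
this yields the stated bounds on $q$ and $p$, as well as
\begin{equation}\label{eq:zetanorm}
\|\zeta[r]\|_0+\|\partial_r\zeta[r]\|_0\leq C\eps^{-1/2}.
\end{equation}

Next we expand $e^{-\beta H_\eps}$ in powers of $\mathcal K_0$. We obtain an integral over
nearest-neighbour jump paths $w:[0,\beta]\to\Lambda$, with respect to a positive measure $\dd w$. For
each path the field Hamiltonian is quadratic with a linear source, and Wick's theorem gives
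\begin{equation}\label{eq:FK}
\big\langle|x\rangle\langle y|\otimes A\big\rangle=\mathcal Z^{-1}\int_{w:x\to y}\dd w\;e^{\mathcal S(w)}\av{A_w}_0 .
\end{equation}
Here $\mathcal Z$ is the normalization, $A_w$ arises from the field observable $A$ by the shift
$\Phi\mapsto\Phi+m_w(\Phi)$, and
\[
\mathcal S(w)=\frac{g^2}2\int_0^\beta\!\!\int_0^\beta\delta_{w(s),w(s')}\av{q^{-i|s-s'|}q}_0\,\dd s\,\dd s',\qquad
m_w(\Phi_z)=-g\int_0^\beta\delta_{w(s),z}\av{q^{-is}\Phi}_0\,\dd s .
\]
For $0\leq s\leq\beta$, the number $\av{q^{-is}q}_0$ is positive and $|\av{q^{-is}\Phi}_0|\leq\|q\|_0\|\Phi\|_0$.
Hence $\mathcal S(w)$ and $m_w(q_z)$ are real, and $\sum_z|m_w(q_z)|\leq g\beta\sigma^2\leq2g$. This proves (a).
The bound $|m_w(\Phi)|\leq C\|\Phi\|_0$ and Wick's theorem give (b). Finally $0\leq\mathcal S\leq C$, and the
paths from $x$ to $x$ have total mass in $[1,e^{2d\beta}]$. This gives (c).
\end{proof}

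\begin{proof}[Proof of Proposition~\ref{pro:wigner}]
The $s$-derivative of $\av{q^{-is}\Phi}_0$ is bounded by $\eps\|p\|_0\|\Phi\|_0$. Also $\av{q^2}_0$ and
$\av{p^2}_0$ tend to $T$, while $\av{qp}_0=i\eps/2$. Let $t_z$ be the time spent by $w$ at $z$. Then,
uniformly in $w$,
\[
\mathcal S(w)\to\tfrac12g^2T\sum_zt_z^2,\qquad m_w(q_z)\to-gTt_z,\qquad m_w(p_z)\to0 .
\]
For $A=e^{i(\xi\cdot q+\xi'\cdot p)}$, the integrand in \eqref{eq:FK} therefore converges to
$\mathbb E[e^{-g\sum_zt_zq_z}A]$. Integration over $w$ gives the expansion of $e^{-\beta h(q)}$ in powers of
$\mathcal K_0$, and the claim follows.
\end{proof}

\subsection{Products of observables}

\begin{proof}[Proof of Lemma~\ref{lem:products}]
We argue by induction on the number $m$ of linear fields in a monomial. By \eqref{eq:duhamel}, we
may move a linear field to any other time in $[-L,L]$. The error is an integral of monomials in
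which that field is replaced by the symbol $n_{x+z}$, with total coefficient at most $CL\|\Phi\|_0$.
At equal times $[\Phi_y,F_x]=[\Phi,q]\,\partial_yF_x$. So we may also commute a linear field past a symbol,
with an error of the same kind. All these errors are covered by the induction hypothesis.

It thus suffices to treat $V_x=\Phi_1(u)\cdots\Phi_m(u)F_x(u)\cdots F'_x(u')$, with all symbols on the
right. This includes the case $m=0$. By Cauchy--Schwarz, stationarity and
Lemma~\ref{lem:gibbs}(b),
\[
|\av{V_xA_x}|\preceq\|\chi_x\Phi_m\cdots\Phi_1\|_\beta\,\|\chi_x(u')A_x\|_\beta
\preceq\av{\chi_x}^{1/2}\,\|\chi_x(u')A_x\|_\beta\prod_j\|\Phi_j\|_0 .
\]
Since $\sum_x\av{\chi_x}\leq(2\varrho+1)^d$, summing over $x$ gives the first claim. The second follows by
applying it to $V^*$ and to the constant family $\sum_xV_x$. For the last claim we use the same
reduction, in which each step now costs a factor $C(1+t_0)$.
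\end{proof}

\subsection{Incoming and outgoing waves}
Define
\[
\phi^+(t)=\phi[1](t-1),\qquad\phi^-(t)=\phi[-1](t+1),\qquad\zeta^\pm(t)=\dot\phi^\pm(t)=\zeta[\pm1](t\mp1).
\]
By \eqref{eq:waves}, $\frac{\dd}{\dd s}\phi[t-s](s)=-\Gamma(t-s)q(s)$. Hence, for $|t-s|\leq R$,
\begin{equation}\label{eq:inout}
\begin{aligned}
\phi^+(t)&=\phi[t-s](s)+\eps^{-1}\int_{-\infty}^s\kappa(t-u)q(u)\,\dd u,\\
\phi^-(t)&=\phi[t-s](s)-\eps^{-1}\int_s^\infty\kappa(t-u)q(u)\,\dd u .
\end{aligned}
\end{equation}
Differentiating in $t$, setting $s=t$ and using $\dot q=\eps p$, we obtain
\begin{equation}\label{eq:friction}
\zeta(t)=\zeta^+(t)-\int_{-\infty}^t\kappa(t-u)p(u)\,\dd u,\qquad
\zeta^+(t)-\zeta^-(t)=\int\kappa(t-u)p(u)\,\dd u .
\end{equation}
The second identity is exact and does not involve the particle. This is why no smallness of $g$
is needed.

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
\emph{Step 1: causality.} Consider products of a bounded number of symbols, fields $p_y$ and fields
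$\zeta_y^+$, at arbitrary sites and at times in $[-2\eps^{-3},-L]$. Let $\mathscr A^+$ be the class of their
linear combinations of total weight at most $\eps^{-C}$. Define $\mathscr A^-$ in the same way, with $\zeta^-$
and times in $[L,2\eps^{-3}]$.

The field $\phi[r]$ contains only string variables, so at equal times it commutes with all symbols
and all $p_y$. By \eqref{eq:inout}, $\phi^+(t)=\phi[t-s](s)$ for $1\leq t-s\leq R$. The last identity in
\eqref{eq:waves} then gives $[\phi^+(t),\zeta^+(s)]=i\Gamma(t-s)=0$ for $1\leq t-s\leq R-1$. The same argument
applies to $\phi^-$. Therefore
\begin{equation}\label{eq:causal}
[\phi_y^\pm(u),A]=0\qquad\text{for }A\in\mathscr A^\pm,\ |u|\leq L-1 .
\end{equation}

\emph{Step 2: commutators at nearby times.} Write $q^s=\alpha_1(s)q+\alpha_2(s)p+(\text{string variables})$.
From $[q^s,q^{s'}]=-i\eps\alpha_2(s-s')$ we get $\dot\alpha_2=\eps\alpha_1$. So $\alpha_2$ and $\alpha_1$ are the $q$- and
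$p$-components of the classical free solution that starts from $p=1$, all other variables being
zero. Conservation of energy gives $|\alpha_1|,|\alpha_2|\leq1$. By \eqref{eq:waves}, along this solution
$\zeta(s)=-\int_0^s\kappa(s-u)\alpha_1(u)\,\dd u$ for $|s|\leq R$. This is bounded, so $|\dot\alpha_1|\leq C\eps$ and
\[
|\alpha_1(s)-1|+|\alpha_2(s)|\leq C\eps|s| .
\]
For $W$ as in \eqref{eq:W} and $|s|\leq L$, formula \eqref{eq:duhamel} now gives
\[
[q_y(s),W_x]=i\eps\alpha_1(s)W'_x-i\eps\alpha_2(s)\partial_yW_x-g\eps\int_0^s\alpha_2(s-u)[n_y(u),W_x]\,\dd u
\in i\eps W'_x+\eps^2\fB .
\]
We insert this into \eqref{eq:inout} with $s=0$. For $|u|\leq L-1$, modulo $\eps\fB$, we find
\begin{equation}\label{eq:comm}
[\phi_y^\pm(u),W_x]=iW'_x\int_u^{\pm\infty}\kappa,\qquad[\ddot\phi_y^\pm(u),W_x]=-i\kappa'(u)W'_x .
\end{equation}

\emph{Step 3: the KMS condition.} Let $k(u)=-\frac1{2\pi}\log(1-e^{-2\pi T|u|})$. This function is
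integrable and decays exponentially. The partial fraction expansion of $\coth$ gives
\[
\frac\nu2\coth\frac{\beta\nu}2=T+\nu^2\int k(u)e^{i\nu u}\,\dd u .
\]
The Gibbs weights of two eigenvalues of $H_\eps$ with $E_m-E_n=\nu$ satisfy
$\frac\nu2(\mathsf p_m+\mathsf p_n)=-\frac\nu2\coth\frac{\beta\nu}2\,(\mathsf p_m-\mathsf p_n)$. Expanding in an
eigenbasis, we deduce
\begin{equation}\label{eq:KMS}
\av{\dot\phi\circ A}=-iT\av{[\phi,A]}+i\int k(u)\av{[\ddot\phi(u),A]}\,\dd u .
\end{equation}
For $|u_0|\leq1$ define
\[
J_x^\pm=\zeta_y^\pm(u_0)\circ W_x-c^\pm(u_0)W_x',\qquad
c^\pm(u_0)=T\int_{u_0}^{\pm\infty}\kappa+\int k(u)\kappa'(u_0+u)\,\dd u .
\]
The numbers $c^\pm$ are real and bounded, and $c^+-c^-=2\gamma T$. Let $\fN^\pm$ consist of the sums or
integrals of such families, with coefficients of total modulus $\preceq1$. By \eqref{eq:zetanorm},
$\sqrt\eps\,\fN^\pm\subset\fB$. We claim that
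\begin{equation}\label{eq:drift}
\Big|\sum_x\av{J_xA_x}\Big|\preceq\eps[A]+\negl\qquad\text{for }J\in\fN^\pm,\ A_x\in\mathscr A^\pm .
\end{equation}

By \eqref{eq:causal}, $(\zeta_y^\pm(u_0)\circ W_x)A_x=\zeta_y^\pm(u_0)\circ(W_xA_x)$. We apply \eqref{eq:KMS} with
$\phi=\phi_y^\pm(u_0)$ and $A=W_xA_x$. By the last claim of Lemma~\ref{lem:products}, the region $|u|>L/2$
contributes at most
\[
\eps^{-C}\int_{L/2}^\infty e^{-2\pi Tu}(\eps^{-3}+u)^C\,\dd u=\negl .
\]
In all other terms the field commutes with $A_x$, and only its commutator with $W_x$ remains. By
\eqref{eq:comm}, these terms add up to $c^\pm(u_0)\av{W_x'A_x}+\eps\av{V_xA_x}$ with $V\in\fB$.
Lemma~\ref{lem:products} now gives \eqref{eq:drift}. Since $X(\mp t)-x_1\in\mathscr A^\pm$ for
$L\leq t\leq\eps^{-3}$, this proves (b).

\emph{Step 4: proof of (a).} Write $\equiv$ for equality modulo $\fN^++\fN^-+\eps\fB$. Let $|s|\leq1$. By
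\eqref{eq:eom} and \eqref{eq:friction}, the difference
\[
p_y(s)-p_y-\eps\int_0^s\zeta_y^+(u)\,\dd u
\]
is $\eps$ times an integral of $q_y(u),p_y(u),n_y(u)$ over $|u|\leq2$, with bounded coefficients. Hence
$p_y(s)\circ W_x\equiv p_y\circ W_x$. The two identities \eqref{eq:friction} then give
\begin{gather*}
2\gamma\,p_y\circ W_x\equiv\big(\zeta_y^+(0)-\zeta_y^-(0)\big)\circ W_x\equiv\big(c^+(0)-c^-(0)\big)W_x'=2\gamma T\,W'_x,\\
\zeta_y\circ F_x\equiv\zeta_y^+(0)\circ F_x-\gamma\,p_y\circ F_x\equiv0 .
\end{gather*}

\emph{Step 5: proof of (c).} Let $J\in\fN^+$. Put $\mathsf J=\sum_xJ_x$ and
$\mathsf M(s)=\int_0^s\mathsf J(s')\,\dd s'$, and let $\mathsf m=\sup_{s\leq t}\|\mathsf M(s)\|_\beta$. For $t'\leq t$,
\[
\|\mathsf M(t')\|_\beta^2=2\Re\int_0^{t'}\av{\mathsf J(s)^*\mathsf M(s)}\,\dd s .
\]
Since $\|\mathsf J\|_\beta\preceq\eps^{-1/2}$, the part of $\mathsf M(s)$ with $s'\geq s-2L$ contributes $\preceq\eps^{-1}$ to the
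integrand. The rest of $\mathsf M(s)$, translated in time by $-s$, belongs to $\mathscr A^+$. By
\eqref{eq:drift}, it contributes $\preceq\eps\mathsf m+\negl$. Hence $\mathsf m^2\preceq t/\eps+\eps t\,\mathsf m$, and so
\[
\mathsf m\preceq\sqrt{t/\eps}+\eps t\leq2\sqrt{t/\eps}\qquad\text{for }t\leq\eps^{-3}.
\]
For $J\in\fN^-$ we argue in the same way, with $\int_s^t\mathsf J$ in place of $\mathsf M(s)$.
\end{proof}

\appendix
\section{The Infinite Volume Limit}

\begin{lemma}\label{lem:volume}
As $N\to\infty$, the function $\av{v(t)v}$ converges, with an error at most $C(r/N)^{1/2}$, where
$r=1+|t|+\log N$ and $C$ depends only on $d$ and $\beta$. Consequently the limit \eqref{eq:M} exists, and
the error there is at most $Ct^2(r/N)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\mathcal Z'=\tr e^{-\beta(\Hph+gq_x)}$, where the trace is over the field. It does not depend on $x$. Put
\[
a_x=\tr\big(e^{-\beta H_\eps}v(t)v\,n_x\big)/\mathcal Z',\qquad b_x=\tr\big(e^{-\beta H_\eps}n_x\big)/\mathcal Z' .
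\]
We expand all exponentials in powers of $\mathcal K_0$. The term of order $n$ is a sum over closed walks
from $x$ with at most $n+2$ steps. By H\"older's inequality for traces, it is bounded by
$4(2d)^n(\beta+2|t|)^n/n!$. The trace over the field factorizes over the sites, and the sites not
visited by the walk cancel against $\mathcal Z'$. The term is thus independent of $x$ and $\Lambda$ if
$\dist(x,\Z^d\setminus\Lambda)>n+2$.

It follows that $a_x=a_\infty+O(1/N)$ and $b_x=b_\infty+O(1/N)$ outside a boundary layer of width $Cr$,
with $a_\infty,b_\infty$ independent of $N$. By the positivity in \eqref{eq:FK}, $1\leq b_x\leq C$ for all $x$.
The projection $\chi$ onto the boundary layer therefore satisfies $\av\chi\leq Cr/N$, and
$|\av{v(t)v\chi}|\leq4\av\chi^{1/2}$. So $\av{v(t)v}$ converges to $a_\infty/b_\infty$. In particular
$|a_\infty|\leq4b_\infty$, and the stated error bound follows. Finally,
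$\av{(X(t)-X)^2}=\int_0^t\int_0^t\av{v(s-s')v}\,\dd s\,\dd s'$.
\end{proof}

\begin{thebibliography}{JMTV}
\bibitem[AM]{AM} M. Aizenman, S. Molchanov, \emph{Localization at large disorder and at extreme
energies: an elementary derivation}, Commun. Math. Phys. 157 (1993), 245--278.
\bibitem[AW]{AW} M. Aizenman, S. Warzel, \emph{Random Operators}, Grad. Stud. Math. 168, AMS, 2015.
\bibitem[BH]{BH} C. Bernardin, F. Huveneers, \emph{Small perturbation of a disordered harmonic chain
by a noise and an anharmonic potential}, Probab. Theory Related Fields 157 (2013).
\bibitem[CL]{CL} A. O. Caldeira, A. J. Leggett, \emph{Quantum tunnelling in a dissipative system},
Ann. Physics 149 (1983).
\bibitem[CFO1]{CFO1} M. Correggi, M. Falconi, M. Olivieri, \emph{Ground state properties in the
quasi-classical regime}, arXiv preprint (2020); Anal. PDE 16 (2023).
\bibitem[CFO2]{CFO2} M. Correggi, M. Falconi, M. Olivieri, \emph{Quasi-classical dynamics},
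J. Eur. Math. Soc. 25 (2023).
\bibitem[DEF]{DEF} W. De Roeck, A. Elgart, M. Fraas, \emph{Derivation of Kubo's formula for
disordered systems at zero temperature}, Invent. Math. 235 (2024).
\bibitem[DF]{DF} W. De Roeck, J. Fr\"ohlich, \emph{Diffusion of a massive quantum particle coupled to
a quasi-free thermal medium}, arXiv:0906.5178.
\bibitem[DFP]{DFP} W. De Roeck, J. Fr\"ohlich, A. Pizzo, \emph{Quantum Brownian motion in a simple
model system}, arXiv:0810.4537.
\bibitem[DH]{DH} W. De Roeck, F. Huveneers, \emph{Asymptotic quantum many-body localization from
thermal disorder}, Commun. Math. Phys. 332 (2014).
\bibitem[DK]{DK} W. De Roeck, A. Kupiainen, \emph{Diffusion for a quantum particle coupled to phonons
in $d\geq3$}, arXiv:1107.4832.
\bibitem[Er]{Er} L. Erd\H os, \emph{Linear Boltzmann equation as the long time dynamics of an
electron weakly coupled to a phonon field}, J. Stat. Phys. 107 (2002).
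\bibitem[FKM]{FKM} G. W. Ford, M. Kac, P. Mazur, \emph{Statistical mechanics of assemblies of coupled
oscillators}, J. Math. Phys. 6 (1965).
\bibitem[FMC]{FMC} S. Fratini, D. Mayou, S. Ciuchi, \emph{The transient localization scenario for
charge transport in crystalline organic materials}, arXiv:1505.02686.
\bibitem[FS]{FS} J. Fr\"ohlich, J. Schenker, \emph{Quantum Brownian motion induced by thermal noise
in the presence of disorder}, arXiv:1506.01921.
\bibitem[GC]{GC} C. W. Gardiner, M. J. Collett, \emph{Input and output in damped quantum systems},
Phys. Rev. A 31 (1985).
\bibitem[Ho]{Ho} T. Holstein, \emph{Studies of polaron motion}, Ann. Physics 8 (1959).
\bibitem[JMTV]{JMTV} V. Jankovi\'c, P. Mitri\'c, D. Tanaskovi\'c, N. Vukmirovi\'c, \emph{Vertex
corrections to conductivity in the Holstein model: a numerical-analytical study}, arXiv:2403.18394.
\bibitem[KS]{KS} Y. Kang, J. Schenker, \emph{Diffusion of wave packets in a Markov random potential},
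J. Stat. Phys. 134 (2009).
\bibitem[LZ]{LZ} T. J. Lyons, W. Zheng, \emph{A crossing estimate for the canonical process on a
Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988).
\bibitem[Mi]{Mi} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson
tight binding model}, Commun. Math. Phys. 177 (1996).
\bibitem[MDT]{MDT} P. Mitri\'c, V. Dobrosavljevi\'c, D. Tanaskovi\'c, \emph{Precursors to Anderson
localization in the Holstein model: quantum and quantum-classical solutions}, arXiv:2412.17770.
\bibitem[Sc]{Sc} J. Schenker, \emph{Diffusion in the mean for an ergodic Schr\"odinger equation
perturbed by a fluctuating potential}, arXiv:1406.4932.
\bibitem[Th1]{Th1} D. J. Thouless, \emph{Maximum metallic resistance in thin wires},
Phys. Rev. Lett. 39 (1977).
\bibitem[Th2]{Th2} D. J. Thouless, \emph{Quantization of particle transport}, Phys. Rev. B 27 (1983).
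\end{thebibliography}
\end{document}
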